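\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\rd}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\frakL}{\mathfrak{L}}
\newcommand{\frakH}{\mathfrak{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}

\begin{document}

\title{Extended rational reductions of\\ lattice KP hierarchy and their completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takasaki extended the lattice Gelfand-Dickey hierarchy by one series of logarithmic flows. We extend the reductions of the lattice KP hierarchy whose Lax operator is a generic quotient of difference operators of orders $N+M$ and $M$. The result has $N+2M$ series of commuting local flows in Lax form, of which $M+1$ are logarithmic. Takasaki's system is the case $M=0$. We then prove that the extension is complete: apart from shifting and scaling the Lax operator, every local symmetry of any one nontrivial flow is a limit of linear combinations of these flows. For $M=0$ this determines all polynomial symmetries of the first flow, and shows that Takasaki's extension is the only maximal one by polynomial dispersive deformations of hydrodynamic flows.
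\end{abstract}

\section{Introduction}

In their study of extended $2$-spin theory, Buryak and Rossi \cite{BR} found that the lattice KdV hierarchy has a series of additional commuting flows. Takasaki \cite{Takasaki22} then constructed logarithmic flows for the lattice Gelfand-Dickey (GD) hierarchy of any order $N$, with Lax, Sato and Hirota equations. He later derived them from a generalized ILW hierarchy by a limit \cite{Takasaki23}. This construction leaves two questions. It requires a Lax operator that is polynomial in the shift operator $\Lambda$, and it fails for a quotient of difference operators. It also does not tell whether all additional flows have been found.

We answer both questions in this paper. The Lax operator is $\frakL=PQ^{-1}$, where $P$ and $Q$ are generic monic difference operators of orders $N+M$ and $M$.
\begin{itemize}
\item We construct $N+2M$ series of local flows, $M+1$ of them logarithmic, and prove that they commute (Proposition \ref{prop:flows}). For $M=0$ they are Takasaki's flows.
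\item We find all local symmetries of each nontrivial flow (Propositions \ref{prop:complete} and \ref{prop:centralizer}). Up to two elementary point symmetries, they form the closed span of these $N+2M$ series. A single flow thus determines the whole hierarchy.
\end{itemize}
The second result goes beyond \cite{Takasaki22} already for $M=0$.

Logarithmic flows in Lax form are known for the 1D and bigraded Toda hierarchies \cite{CDZ,Carlet,Takasaki10}. Rational reductions were studied by Krichever \cite{Krichever95} for the KP hierarchy and by Brini et al.\ \cite{BCRR} for the 2D Toda hierarchy. The simplest of the latter, the Ablowitz-Ladik hierarchy, was extended by Liu, Wang and Zhang \cite{LWZ} in connection with a generalized Frobenius manifold; see \cite{QZ,LQW} for the bihamiltonian structures of higher cases. The closest recent work is that of Carlet, van de Leur and Shadrin \cite{CLS}. They derive Hirota and Lax equations, logarithmic flows included, for the Hurwitz Frobenius manifolds of genus zero. Ma \cite{Ma} gives dispersionless Lax equations for generalized Frobenius structures on Hurwitz spaces and their rank-one extensions.

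Our systems are of a different kind, because $\Lambda=0$ is not a pole of $\frakL$ and the value of $\frakL$ there is a dynamical variable. One characteristic velocity of the first flow then vanishes identically, and there is no Hamiltonian structure of hydrodynamic type (Remark \ref{rem:nonHam}). Neither bihamiltonian theory nor the theorem of Dubrovin, Liu and Zhang \cite[Appendix A]{DLZ} on symmetries of nondegenerate semi-Hamiltonian systems applies to this flow.

Our construction uses two known ideas. We let $P$ and $Q$ evolve separately, as in \cite{Krichever95,BCRR}. We define the generators by their singularities on the Riemann sphere, as in the Whitham hierarchy \cite{Krichever94}, but do so to all orders in $\hbar$.

Section 2 sets up the reduction and a calculus of symbols, and Section 3 constructs the flows. Sections 4 and 5 study their dispersionless limits and the symmetries of those limits. Completeness is proved in Section 6.

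\section{Rational reductions of lattice KP hierarchy}

Put $\Lambda=e^{\hbar\rd_s}$. The lattice KP hierarchy \cite{Dickey} is the system
\[
  \hbar\frac{\rd L}{\rd t_k}=[B_k,L],\qquad B_k=(L^k)_{\ge0},
\]
for a pseudo-difference operator $L=\Lambda+O(\Lambda^0)$. Fix integers $N\ge1$ and $M\ge0$ with $n=N+2M\ge2$. We consider the reduction $L^N=\frakL=PQ^{-1}$, where
\[
  P=\Lambda^{N+M}+b_1\Lambda^{N+M-1}+\cdots+b_{N+M},\qquad
  Q=\Lambda^M+c_1\Lambda^{M-1}+\cdots+c_M.
\]
The $n$ coefficients $b_i,c_i$ are the fields. The operator $\tilde\frakL=Q^{-1}P$ satisfies
\beq
  \frakL P=P\tilde\frakL,\qquad \frakL Q=Q\tilde\frakL.
  \label{intertwine}
\eeq

Replacing $\Lambda$ by a variable $p$ gives the function $\lambda(p)=P(p)/Q(p)$. Let $\calU\subset\CC^n$ be a simply connected domain on which the zeros $q_1,\ldots,q_M$ of $Q(p)$ are distinct, nonzero, and not zeros of $P(p)$. We put $q_0=0$.

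Let $\calA=\bigoplus_{d\ge0}\calA_d$ be the ring of polynomials in the $s$-derivatives of the fields, with coefficients holomorphic on $\calU$. It is graded by the total number $d$ of derivatives. A \textit{local flow} is a formal series $X=\sum_{m\ge0}\hbar^mX_m$ of evolutionary derivations of $\calA$. Thus $X_m$ commutes with $\rd_s$ and is determined, through the chain rule, by its values on the fields. It has \textit{degree} $d$ if these values lie in $\calA_d$. We call $X$ \textit{graded} if $X_m$ has degree $m+1$ for every $m$.

We represent operators by symbols (cf.\ \cite{TT}). A \textit{symbol} on an open subset of $\PP^1\times\calU$ is a series $f=\sum_{m\ge0}\hbar^mf_m$, where $f_m$ is a polynomial of degree $m$ in the derivatives, in the above grading, with coefficients holomorphic on that subset. In this section and the next, juxtaposition of symbols means the associative product
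\[
  fg=\sum_{m=0}^\infty\frac{\hbar^m}{m!}\,(p\rd_p)^mf\cdot\rd_s^mg,
\]
and a dot means the ordinary product. The symbols of $\Lambda$ and $\hbar\rd_s$ are $p$ and $\log p$. For a graded flow $X$, the operator $\hbar X$, acting at fixed $p$, is a derivation of this product.

A symbol is invertible wherever $f_0\ne0$. Expressions such as ``meromorphic'' and ``$O(p^{-1})$'' refer to each $f_m$. We call $f$ \textit{rational} if each $f_m$ is rational in $p$ with poles only at $q_1,\ldots,q_M,\infty$. Both $\frakL$ and $\tilde\frakL$ are rational symbols with leading term $\lambda$.

Solving for the resolvent order by order in $\hbar$, one finds
\[
  (\mu-\frakL)^{-1}=\sum_{m\ge0}m!\,\sigma_m\cdot(\mu-\lambda)^{-m-1}.
\]
The $\sigma_m$ are rational symbols, and finitely many of them contribute to each order in $\hbar$. For a function $F(\mu)$ holomorphic near the value of $\lambda$, define
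\beq
  F(\frakL)=\oint\frac{d\mu}{2\pi i}F(\mu)(\mu-\frakL)^{-1}
  =\sum_{m\ge0}\sigma_m\cdot F^{(m)}(\lambda),
  \label{calculus}
\eeq
where the contour is a small circle around $\lambda$. Define $F(\tilde\frakL)$ likewise. By the resolvent identity, $F\mapsto F(\frakL)$ is an algebra homomorphism sending $\mu$ to $\frakL$. Moreover,
\begin{gather}
  F(\frakL)P=PF(\tilde\frakL),\qquad F(\frakL)Q=QF(\tilde\frakL),
  \label{F-intertwine}\\
  \hbar X(\frakL)=[C,\frakL]\quad\Longrightarrow\quad
  \hbar X(F(\frakL))=[C,F(\frakL)].
  \label{F-Lax}
\end{gather}
Both statements hold for the resolvents, the first by (\ref{intertwine}), and follow by integration.

This calculus agrees with the usual one based on a dressing operator. Suppose that $\frakL=W\Lambda^NW^{-1}$ with $W=1+\sum_{k\ge1}w_k\Lambda^{-k}$, where the $w_k$ are Laurent series in $\hbar$ over a differential extension of $\calA$. Expand $\frakL^{\epsilon/N}$ and $Wp^\epsilon W^{-1}$ at $p=\infty$. In both, the coefficient of $\hbar^jp^{\epsilon-l}$ is a polynomial in $\epsilon$. The two expansions agree for $\epsilon\in N\ZZ_{\ge0}$, hence for all $\epsilon$. Setting $\epsilon=1$, and differentiating at $\epsilon=0$, we obtain
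\beq
  \frakL^{1/N}=L,\qquad
  \frac1N\log\frakL=\log p-\hbar\frac{\rd W}{\rd s}W^{-1}.
  \label{logL}
\eeq

\section{Extended hierarchy}

The data of a flow are polynomials $h_0,\ldots,h_M$, $f_1,\ldots,f_M$ and $f_\infty$ in one variable, with constant coefficients. They define the functions
\begin{align*}
  F_a(\mu)&=f_a(\mu)-h_a(\mu)\log\mu\qquad(1\le a\le M),\\
  F_\infty(\mu)&=f_\infty(\mu^{1/N})+\frac1N\sum_{a=0}^Mh_a(\mu)\log\mu
\end{align*}
and the multivalued symbol
\[
  S=\sum_{a=0}^Mh_a(\frakL)\cdot\log(p-q_a).
\]

We fix the branches as follows. Near $q_a$, $a\ge1$, choose holomorphic branches of $\log(p-q_b)$, $b\ne a$, and of $\log((p-q_a)\lambda)$, and put
\[
  \log\lambda=\log((p-q_a)\lambda)-\log(p-q_a).
\]
Near $\infty$, take $\lambda^{1/N}=p+O(1)$, and let $\log(p-q_b)$ and $N^{-1}\log\lambda$ be $\log p+O(p^{-1})$.

By (\ref{calculus}), the logarithmic singularities cancel in $F_a(\frakL)-S$ at $q_a$ and in $F_\infty(\frakL)-S$ at $\infty$. These differences are therefore meromorphic, and we can define the \textit{generator}
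\beq
  C=S+\bigl(F_\infty(\frakL)-S\bigr)_{\ge0}
     +\sum_{a=1}^M\bigl(F_a(\frakL)-S\bigr)_{q_a}.
  \label{generator}
\eeq
Here $(\quad)_{\ge0}$ is the polynomial part at $\infty$, and $(\quad)_{q_a}$ is the principal part at $q_a$. Equivalently, $C$ is the unique symbol such that $C-S$ is rational and
\beq
  G_a=F_a(\frakL)-C\ \text{ is holomorphic at }q_a,\qquad
  G_\infty=F_\infty(\frakL)-C=O(p^{-1}).
  \label{regular}
\eeq
Let $\tilde C,\tilde G_a,\tilde G_\infty$ be obtained from $\tilde\frakL$ with the same data and branches.

\begin{prop}\label{prop:flows}
For any data, the equations
\beq
  \hbar X(P)=CP-P\tilde C,\qquad \hbar X(Q)=CQ-Q\tilde C
  \label{PQeq}
\eeq
define a graded local flow $X$. It satisfies the Lax equations
\beq
  \hbar X(\frakL)=[C,\frakL],\qquad
  \hbar X(\tilde\frakL)=[\tilde C,\tilde\frakL].
  \label{Laxeq}
\eeq
Any two such flows $X,X^*$ commute, and their generators $C,C^*$ satisfy
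\beq
  \hbar X^*(C)-\hbar X(C^*)+[C,C^*]=0.
  \label{ZC}
\eeq
\end{prop}

\begin{proof}
Consider the symbols whose coefficients are polynomials in $\log(p-q_a)$, $0\le a\le M$, over the rational functions with poles only at $q_1,\ldots,q_M,\infty$. This class is closed under the product and under $\hbar X$ for graded $X$. No pole arises at $p=0$, because $p\rd_p\log p=1$. A symbol of this class that does not depend on the branches of the logarithms is rational, since a periodic polynomial is constant.

Let $A$ be $P$ or $Q$, and put $\Delta=CA-A\tilde C$. A change of branch adds the same multiple of $h_a(\frakL)$ and $h_a(\tilde\frakL)$ to $C$ and $\tilde C$. By (\ref{F-intertwine}) this does not change $\Delta$, so $\Delta$ is rational. Again by (\ref{F-intertwine}),
\[
  \Delta=A\tilde G_a-G_aA,\qquad a=1,\ldots,M,\infty,
\]
near the corresponding point. By (\ref{regular}), $\Delta$ has no finite pole and is a polynomial in $p$ of lower degree than $A$. Its $\hbar^0$ term vanishes, because $C$ and $\tilde C$ have the same leading term. Thus (\ref{PQeq}) defines a graded local flow. Substitution in $PQ^{-1}$ and $Q^{-1}P$ gives (\ref{Laxeq}).

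Let $Z$ be the left side of (\ref{ZC}). Adding a function $F(\frakL)$ to $C$ changes $Z$ by
\[
  \hbar X^*(F(\frakL))+[F(\frakL),C^*],
\]
which is zero by (\ref{F-Lax}). The modified $C$ still satisfies (\ref{Laxeq}), so we may then modify $C^*$ in the same way. It follows that $Z$ is independent of the branches, hence rational. It also follows that we may replace $C,C^*$ by $-G_a,-G_a^*$, which gives
\beq
  Z=\hbar X(G_a^*)-\hbar X^*(G_a)+[G_a,G_a^*],\qquad a=1,\ldots,M,\infty.
  \label{Zlocal}
\eeq
So $Z$ has no pole and vanishes at $\infty$, whence $Z=0$. The analogous symbol $\tilde Z$ vanishes too. Finally, (\ref{PQeq}) yields $\hbar^2[X^*,X](A)=ZA-A\tilde Z=0$ for $A=P,Q$.
\end{proof}

We single out the \textit{basic flows} listed below, and assign a \textit{level} to each. Polynomials that are not listed are zero.
\[
\begin{array}{c|c|c|c}
  \text{flow}&\text{data}&\text{range}&\text{level}\\ \hline
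  \rd/\rd t_k&f_\infty(z)=z^k&k\ge1,\ N\nmid k&\lfloor k/N\rfloor\\
  \rd/\rd y_{a,k}&f_a(\mu)=\mu^k&1\le a\le M,\ k\ge1&k-1\\
  \rd/\rd x_{a,k}&h_a(\mu)=\mu^k&0\le a\le M,\ k\ge0&k
\end{array}
\]
There are $n$ basic flows at each level. They form the \textit{extended hierarchy}, and the $x_{a,k}$-flows are its logarithmic flows. By (\ref{logL}), the generators of $\rd/\rd t_k$ and $\rd/\rd x_{0,0}$ are $B_k$ and $\log p$. In particular $\rd/\rd x_{0,0}=\rd_s$.

Constant terms of $f_a$ and $f_\infty$ do not affect the flow. The data $f_1=\cdots=f_M=\mu^k$, $f_\infty=z^{kN}$ give $C=\frakL^k$ and the zero flow, so that
\beq
  \frac{\rd}{\rd t_{kN}}=-\sum_{a=1}^M\frac{\rd}{\rd y_{a,k}}.
  \label{tkN}
\eeq
The basic flows therefore span all flows of Proposition \ref{prop:flows}.

The Sato equations of the extended hierarchy are
\[
  \hbar X(W)=-G_\infty W=CW-WF_\infty(\Lambda^N),
\]
with $C$ expanded at $p=\infty$. Their compatibility condition is the vanishing of (\ref{Zlocal}) for $a=\infty$, which we have just proved.

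Near $p=0$ we have $C=h_0(\frakL)\log p+R$ with $R$ holomorphic. Hence $[C,\frakL]=h_0(\frakL)\,\hbar\,\rd\frakL/\rd s+[R,\frakL]$. Evaluation of holomorphic symbols at $p=0$ is a homomorphism into a commutative ring. The field $w=\lambda(0)$ thus obeys, to all orders in $\hbar$, the closed equation
\beq
  X(w)=h_0(w)\frac{\rd w}{\rd s}.
  \label{Hopf}
\eeq

\begin{remark}\label{rem:M0}
Let $M=0$. By (\ref{logL}), the generator of the $x_{0,k}$-flow is
\beq
  \frakL^k\hbar\rd_s-\left(\frakL^k\hbar\frac{\rd W}{\rd s}W^{-1}\right)_{\ge0}.
  \label{old}
\eeq
This is the generator of the $x_k$-flow of \cite{Takasaki22}. In this case the $\sigma_m$, and the expansions of $\lambda^{-1}$, $\lambda^{1/N}$ and $\log(\lambda/p^N)$ at $\infty$, have polynomial coefficients. All basic flows are thus polynomial in the fields at each order in $\hbar$.
\end{remark}

\begin{remark}
For $M,k\ge1$, the generator (\ref{old}) does not preserve the reduction. The leading term of its commutator with $\frakL$ has a pole of order $k+2$ at $q_a$, whereas a variation of $\lambda$ has at most a double pole. The principal parts in (\ref{generator}) remove this obstruction. The series with $a\ge1$ have no counterpart for $M=0$. For example, if $N=M=1$ and $\lambda=p+v+r/(p-q)$, the dispersionless limit of the flow in $x=x_{1,0}$ is
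\[
  v_x=(v+q)_s,\qquad r_x=r_s+q(v+q)_s,\qquad q_x=qr_s/r.
\]
\end{remark}

\begin{remark}
Near $p=0$, (\ref{PQeq}) reads $\hbar X(P)=h_0(\frakL)\,\hbar\,\rd P/\rd s+RP-P\tilde R$. All flows therefore preserve the constraint $b_{N+1}=\cdots=b_{N+M}=0$. Under this constraint
\[
  \frakL=(\Lambda^N+\cdots+b_N)(1+c_1\Lambda^{-1}+\cdots+c_M\Lambda^{-M})^{-1}
\]
is the Lax operator of a rational reduction of the 2D Toda hierarchy \cite{BCRR}. Proposition \ref{prop:flows} thus gives logarithmic flows commuting with the $t_k$-flows of these reductions as well. The case $N=M=1$ is the Ablowitz-Ladik hierarchy.
\end{remark}

\section{Dispersionless limit}

From now on products of functions are ordinary products, and a prime denotes $\rd_s$. We also impose on $\calU$ the generic condition that
\[
  \pi(p)=p\,\lambda_p(p)
\]
has $n$ distinct zeros $p_1,\ldots,p_{n-1}$ and $p_n=0$. Put $u_i=\lambda(p_i)$, so that $u_n=w$.

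Let $\calR$ be the space of functions $r(p)/Q(p)^2$ with $r$ a polynomial of degree less than $n$. Evaluation at $p_1,\ldots,p_n$ is an isomorphism $\calR\to\CC^n$. Since $P(p)$ and $Q(p)$ are coprime, the variation $\delta\lambda$ identifies the tangent space of $\calU$ with $\calR$. Moreover $\delta u_i=(\delta\lambda)(p_i)$. The $u_i$ are therefore local coordinates. Write $\rd_i=\rd/\rd u_i$. Comparing values at $p_1,\ldots,p_n$, we obtain equations of L\"owner type (cf.\ \cite{GT}):
\beq
  \rd_j\lambda=\frac{\gamma_j\pi(p)}{p-p_j},\qquad \gamma_j=\frac1{\pi_p(p_j)}.
  \label{Loewner}
\eeq
Differentiating $\pi(p_i)=0$ then gives, for $i\ne j$,
\beq
  \rd_jp_i=\Gamma_{ij}(p_j-p_i),\qquad
  \Gamma_{ij}=\frac{\gamma_jp_i}{(p_i-p_j)^2}.
  \label{Gamma}
\eeq
In particular $\Gamma_{nj}=0$, and $\Gamma_{in}=\gamma_n/p_i=-\rd_n\log p_i$ for $i<n$.

We shall use the vector fields
\[
  e=\sum_{i=1}^n\rd_i,\qquad E=\sum_{i=1}^nu_i\rd_i,\qquad T=\gamma_n^{-1}\rd_n.
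\]
They generate the transformations of $\lambda(p)$ into $\lambda(p)+c$, $c\lambda(c^{-1/N}p)$ and $\lambda(p+c)$, respectively. For $T$ this follows from (\ref{Loewner}). Hence, for $i<n$,
\[
  ep_i=0,\qquad Ep_i=p_i/N,\qquad Tp_i=-1.
\]

The leading term of (\ref{Laxeq}) is $X_0\lambda=p(\rd_pC_0\,\lambda'-C_0'\,\lambda_p)$. Letting $p\to p_i$, we find
\beq
  X_0u_i=\xi_iu_i',\qquad \xi_i=\lim_{p\to p_i}p\,\rd_pC_0.
  \label{velocity}
\eeq
We call $\xi=(\xi_1,\ldots,\xi_n)$ the \textit{velocity} of the flow. The $t_1$-flow has velocity $(p_1,\ldots,p_n)$.

Two diagonal flows with velocities $v$ and $\xi$ commute if and only if $(v_j-v_i)\rd_j\xi_i=(\xi_j-\xi_i)\rd_jv_i$ for all $i\ne j$. The velocities of our flows therefore satisfy Tsarev's linear system \cite{Tsarev}
\beq
  \rd_j\xi_i=\Gamma_{ij}(\xi_j-\xi_i),\qquad i\ne j.
  \label{Tsarev}
\eeq
Let $\calT$ be its space of holomorphic solutions on $\calU$. Fix any point $o\in\calU$. Let $\hat\calO$ be the ring of formal power series at $o$, and $\hat\calT$ the space of solutions over $\hat\calO$. Since $e\Gamma_{ij}=0$, the field $e$ acts on $\calT$ and $\hat\calT$. This action plays the role of the recursion of a principal hierarchy (cf.\ \cite{LPR}).

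\begin{prop}\label{prop:dense}
The velocities of the basic flows of level less than $m$ form a basis of $\calT_m=\{\xi\in\hat\calT\mid e^m\xi=0\}$. The map
\[
  J_m:\xi\mapsto\bigl(\xi(o),(e\xi)(o),\ldots,(e^{m-1}\xi)(o)\bigr)
\]
is an isomorphism $\calT_m\to\CC^{nm}$. Every $\xi\in\hat\calT$ with $J_m\xi=0$ vanishes to order $m$ at $o$. In particular, $\bigcup_m\calT_m$ is dense in $\hat\calT$ in the topology of formal power series.
\end{prop}

\begin{proof}
We have $\rd_i\xi_i=e\xi_i-\sum_{j\ne i}\rd_j\xi_i$. Together with (\ref{Tsarev}), this expresses every first derivative of a solution $\xi$ linearly through $\xi$ and $e\xi$, with holomorphic coefficients. By induction, the derivatives of order less than $m$ are expressed through $\xi,\ldots,e^{m-1}\xi$. This proves the assertion on vanishing. If $\xi\in\calT_m$ and $J_m\xi=0$, then $J_l\xi=0$ for all $l$, and so $\xi=0$. Thus $J_m$ is injective on $\calT_m$.

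For the basic flows of level zero, the functions $p\,\rd_pC_0$ are as follows. The $t_k$-flow gives a polynomial of degree $k$, where $1\le k<N$. The $y_{a,1}$-flow gives a nonzero multiple of $p/(p-q_a)^2$. The $x_{a,0}$-flow gives $p/(p-q_a)$. These $n$ functions are linearly independent elements of $\calR$, so the velocities of level zero are linearly independent.

Now apply $e$ to the leading terms of (\ref{regular}). Since $e\lambda=1$ and $eq_a=0$, the function $eC_0$ is the leading term of the generator defined by the $\mu$-derivatives of $h_a,F_a,F_\infty$. Negative powers of $\mu$ can be dropped from these derivatives, as they do not affect (\ref{regular}). Since $ep_i=0$, the corresponding velocity is $e\xi$. It follows that $e$ kills the velocities of level zero. In view of (\ref{tkN}), it sends a basic velocity of level $l\ge1$ to a nonzero multiple of the one of level $l-1$ in the same series, plus velocities of lower level.

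Hence the $nm$ basic velocities of level less than $m$ lie in $\calT_m$. They are independent, because applying $e^l$ to a relation of highest level $l$ would give a nontrivial relation at level zero. As $J_m$ is injective, they form a basis and $J_m$ is bijective.
\end{proof}

The next two lemmas supply the nondegeneracy that we need. We call $v\in\calT$ \textit{trivial} if it is a constant multiple of $(1,\ldots,1)$, the velocity of $\rd_s$.

\begin{lemma}\label{lem:nondeg}
If $v\in\calT$ is nontrivial, none of the functions $v_i-v_j$ $(i\ne j)$ and $\rd_iv_i$ $(i<n)$ vanishes identically.
\end{lemma}

\begin{proof}
Suppose that $v_i=v_j$. For any third index $k$, (\ref{Tsarev}) gives $(\Gamma_{ik}-\Gamma_{jk})(v_k-v_i)=0$. Here
\[
  \Gamma_{ik}-\Gamma_{jk}
  =\frac{\gamma_k(p_i-p_j)(p_k^2-p_ip_j)}{(p_i-p_k)^2(p_j-p_k)^2}.
\]
If one of $i,j,k$ is $n$, this is clearly nonzero. Otherwise its vanishing along the flow of $T$ would give $(p_k-c)^2=(p_i-c)(p_j-c)$ for all small $c$, which is impossible. So all components of $v$ are equal. By (\ref{Tsarev}) they are constant, a contradiction.

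Suppose next that $\rd_iv_i=0$ for some $i<n$. Apply $\rd_i$ to $\rd_nv_i=\Gamma_{in}(v_n-v_i)$. Since $\rd_iv_n=0$ and $v_n\ne v_i$, we get $\rd_i\Gamma_{in}=0$. This means that $T(\rd_i\log p_i)=0$. On the other hand, differentiating $\lambda_p(p_i)=0$ and using (\ref{Loewner}), we find
\[
  \rd_i\log p_i=-\frac1{\lambda_{pp}(p_i)\,p_i^2}
   -\frac{\lambda_{ppp}(p_i)}{2\lambda_{pp}(p_i)^2\,p_i}.
\]
The flow of $T$ moves $p_i$ and fixes $\lambda_{pp}(p_i)$ and $\lambda_{ppp}(p_i)$. The right side is therefore not constant along it.
\end{proof}

\begin{lemma}\label{lem:infinite}
Expand $\varphi=\rd_n(1/p_1)$ in powers of $u_j-u_j(o)$, $j<n$. The coefficients, which are power series in $w-w(o)$, span an infinite-dimensional space $V$.
\end{lemma}

\begin{proof}
The identities $e\varphi=0$ and $E\varphi=-(1+1/N)\varphi$ show that $V$ is stable under $\rd_w$ and $w\rd_w$. If $V$ were finite-dimensional, the relation $[\rd_w,w\rd_w]=\rd_w$ would make $\rd_w$ nilpotent on $V$. Then $1/p_1$ would be a polynomial in $w$ along the trajectory of $T$ through $o$. With $p_1$ and $\lambda$ taken at $o$, this says that $1/(p_1-c)$ is a polynomial in $\lambda(c)$. But $\lambda(c)$ is regular at $c=p_1$.
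\end{proof}

\begin{remark}\label{rem:nonHam}
A flow with nontrivial velocity in $\calT$ has no nondegenerate local Hamiltonian structure of hydrodynamic type. By \cite{Tsarev}, such a structure would give a flat metric $\sum H_i^2du_i^2$ with $\rd_j\log H_i=\Gamma_{ij}$ for $i\ne j$. Then $H_n$ depends only on $w$, and $p_1H_1$ is independent of $w$. The rotation coefficients $\beta_{ij}=\rd_iH_j/H_i$ vanish for $j=n$. The flatness condition
\[
  \rd_1\beta_{1n}+\rd_n\beta_{n1}+\sum_{k\ne1,n}\beta_{k1}\beta_{kn}=0
\]
therefore reduces to $\rd_n(\varphi/H_n)=0$. This contradicts Lemma \ref{lem:infinite}.
\end{remark}

\section{Symmetries of dispersionless flows}

In this section differential polynomials have coefficients in $\hat\calO$. They form an integral domain. When $\rd_iv_i\ne0$ for all $i$, the absence of symmetries of degree at least two is known \cite[Appendix A]{DLZ}, and the comparison of highest derivatives below is a standard method. The new point is the case of constant $v_n$. By (\ref{Hopf}), it occurs for all basic flows other than $\rd/\rd x_{0,k}$.

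\begin{prop}\label{prop:rigid}
Let $K_0u_i=v_iu_i'$ with $v\in\calT$ nontrivial. Let $Y$ be an evolutionary derivation of degree $d$, with coefficients in $\hat\calO$, that commutes with $K_0$.
\begin{itemize}
\item[(i)] If $d=0$, then $Y\in\CC e+\CC E$.
\item[(ii)] If $d=1$, then $Yu_i=\xi_iu_i'$ with $\xi\in\hat\calT$.
\item[(iii)] If $d\ge2$, then $Y=0$.
\end{itemize}
\end{prop}

\begin{proof}
Since $\Gamma_{nj}=0$, the function $v_n$ depends only on $w$. We distinguish two cases.
\begin{itemize}
\item If $v_n$ is not constant, put $I=\{1,\ldots,n\}$ and $\calB=\hat\calO$.
\item If $v_n$ is constant, subtract $v_n\rd_s$ from $K_0$ so that $v_n=0$. Put $I=\{1,\ldots,n-1\}$ and $\calB=\hat\calO[w',w'',\ldots]$.
\end{itemize}
By Lemma \ref{lem:nondeg}, the $v_i$ are distinct and $\rd_iv_i\ne0$ for $i\in I$. With $Y_i=Yu_i$ and $\nabla_i=K_0-v_i\rd_s$, the commutativity of $Y$ and $K_0$ reads
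\beq
  \nabla_iY_i=u_i'\sum_{j=1}^n(\rd_jv_i)Y_j.
  \label{symeq}
\eeq

\medskip\noindent
\textit{Step 1: Three rules.}
The $I$-order of a differential polynomial is the highest order of a derivative of some $u_j$, $j\in I$, that occurs in it. Elements of $\calB$ have $I$-order zero. We have $\nabla_iu_j=(v_j-v_i)u_j'$ and $\nabla_iu_i'=v_i'u_i'$. For $l\ge1$,
\[
  \nabla_iu_j^{(l)}=(v_j-v_i)u_j^{(l+1)}+(\text{terms with derivatives of order at most }l).
\]
For $m\ge2$, the coefficient of $u_i^{(m)}$ in $\nabla_iu_i^{(m)}$ is $mv_i'+u_i'\rd_iv_i$. If $n\notin I$, then $\nabla_iw^{(l)}=-v_iw^{(l+1)}$. These formulas give the following rules.
\begin{itemize}
\item[(a)] If $g$ and $\nabla_ig$ have $I$-order at most $m$, then $\rd g/\rd u_j^{(m)}=0$ for all $j\in I\setminus\{i\}$. This is seen from the coefficient of $u_j^{(m+1)}$.
\item[(b)] If moreover $i\in I$ and $m\ge2$, then
\[
  \frac{\rd(\nabla_ig)}{\rd u_i^{(m)}}
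  =\bigl(\nabla_i+mv_i'+u_i'\rd_iv_i\bigr)\frac{\rd g}{\rd u_i^{(m)}}.
\]
\item[(c)] Let $i\in I$. Elements of $\nabla_i\calB$ do not contain $u_i'$. If $g\in\calB[u_i']$ has leading term $g_0(u_i')^k$, the coefficient of $(u_i')^{k+1}$ in $\nabla_ig$ is $kg_0\rd_iv_i$.
\end{itemize}

We claim that, for $i\in I$ and integers $\alpha\ge1$, $\beta\ge0$,
\beq
  \bigl(\nabla_i+\alpha v_i'+\beta u_i'\rd_iv_i\bigr)g=0
  \quad\Longrightarrow\quad g=0.
  \label{Darboux}
\eeq
Take a counterexample of least degree among all $\alpha,\beta$, and let $m$ be its $I$-order. If $m\ge2$, then by (a) and (b), $\rd g/\rd u_i^{(m)}$ is a counterexample of lower degree with parameters $\alpha+m,\beta+1$. So $m\le1$, and $g\in\calB[u_i']$ by (a). Rule (c) now gives $(k+\alpha+\beta)g_0\rd_iv_i=0$, which is absurd.

\medskip\noindent
\textit{Step 2: The form of $Y$.}
If $n\notin I$, (\ref{symeq}) gives $\nabla_nY_n=0$. Applying (a) repeatedly, down to $m=0$, we see that $Y_n$ involves only $w$ and its derivatives.

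Let $m$ be the largest $I$-order of the $Y_i$, $i\in I$, and suppose that $m\ge2$. By (\ref{symeq}) and (a), $\rd Y_i/\rd u_j^{(m)}=0$ for distinct $i,j\in I$. Differentiate (\ref{symeq}) by $u_i^{(m)}$ and use (b). The terms containing $u_i'\rd_iv_i$ cancel, and we are left with
\[
  (\nabla_i+mv_i')\frac{\rd Y_i}{\rd u_i^{(m)}}=0.
\]
By (\ref{Darboux}) these derivatives vanish too, contrary to the choice of $m$.

Thus $m\le1$, and $Y_i\in\calB[u_i']$ for $i\in I$ by (a). Suppose that $Y_i$ has leading term $g_0(u_i')^k$ with $k\ge2$. The coefficient of $(u_i')^{k+1}$ in (\ref{symeq}) then gives $(k-1)g_0\rd_iv_i=0$, which is impossible. Hence
\[
  Y_i=\xi_iu_i'+\eta_i,\qquad \xi_i,\eta_i\in\calB,\quad i\in I.
\]
The terms of (\ref{symeq}) free of $u_i'$ give $\nabla_i\eta_i=0$. By (a), $\eta_i$ is independent of $u_j$ for $j\in I\setminus\{i\}$. If $n\notin I$, what remains of this equation is $v_iD\eta_i=0$, where
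\[
  D=\sum_{l\ge0}w^{(l+1)}\frac{\rd}{\rd w^{(l)}}.
\]
In both cases $\eta_i$ depends on $u_i$ alone. In particular $\eta_i=0$ if $d\ge1$.

For $d=1$, it follows that $Y$ is diagonal. Its velocity satisfies (\ref{Tsarev}), because $\rd_jv_i=\Gamma_{ij}(v_j-v_i)$ and $v_j\ne v_i$. This proves (ii). Assertion (iii) also follows if $n\in I$, since $\calB$ then has no nonzero element of positive degree.

\medskip\noindent
\textit{Step 3: The case $d\ge2$, $n\notin I$.}
Put $g=Y_n$. For $i<n$, divide (\ref{symeq}) by $u_i'$ and set $u_1'=\cdots=u_{n-1}'=0$. This gives
\[
  -v_iD\xi_i+\xi_iw'\rd_nv_i=g\,\rd_nv_i.
\]
Since $\rd_nv_i=-\Gamma_{in}v_i=v_i\rd_n\log p_i$, this equation is equivalent to
\beq
  D(\xi_i/p_i)=g\,\rd_n(1/p_i).
  \label{exact}
\eeq
Take $i=1$ and expand as in Lemma \ref{lem:infinite}. We find that $\phi g$ is a total derivative for every $\phi(w)\in V$.

The condition $\delta(\phi g)/\delta w=0$ on the variational derivative is a system of linear ordinary differential equations for $\phi$, one for each monomial in $w',w'',\ldots$. A nonzero equation of this kind has a finite-dimensional space of power series solutions. By Lemma \ref{lem:infinite}, all these equations must vanish identically. Hence $\phi g$ is a total derivative for \textit{every} power series $\phi(w)$.

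No nonzero differential polynomial in $w$ of degree $d\ge2$ has this property. Indeed, let $\bar g$ be one of least order $l$ in $w$. Then $\bar g=g_1'$, where $g_1$ has degree $d-1\ge1$ and hence order $l-1\ge1$. The identity
\[
  \frac{d\phi}{dw}\,w'g_1=(\phi g_1)'-\phi\bar g
\]
shows that $w'g_1$ has the same property. It has degree $d$ and order $l-1$, a contradiction.

So $g=0$. By (\ref{exact}), $\xi_i/p_i$ does not depend on $w$ or its derivatives. As it has degree $d-1\ge1$, it vanishes. This proves (iii).

\medskip\noindent
\textit{Step 4: The case $d=0$.}
By Step 2, $Y=\sum_i\eta_i(u_i)\rd_i$, and (\ref{symeq}) says that $Yv_i=0$ for all $i$. Let a dot over $\eta_n$ denote its derivative. Applying $Y$ to $\rd_nv_1=\Gamma_{1n}(v_n-v_1)$ gives $Y\Gamma_{1n}=-\dot\eta_n\Gamma_{1n}$. Thus $Y$ commutes with $\Gamma_{1n}^{-1}\rd_n=p_1T$. Put $\kappa=Y\log p_1$. Since $p_1T\log p_1=-1$, we obtain
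\[
  T\kappa=0,\qquad [T,Y]=\kappa T.
\]

Consider the rational function $\rho(p)=Y\lambda+\kappa\pi$. It has at most double poles at $q_1,\ldots,q_M$, has no other finite pole, and is $O(p^N)$ at $\infty$. From $(T-\rd_p)\lambda=0$ we get
\[
  (T-\rd_p)\rho=\kappa\lambda_p-\kappa\lambda_p=0,\qquad \rho(0)=\eta_n(w).
\]
These two conditions determine a power series in $p$, and $\eta_n(\lambda(p))$ satisfies them as well. Hence $\rho=\eta_n(\lambda)$ as power series in $p$, and
\[
  \ddot\eta_n(\lambda)=e^2\rho=(\lambda_p^{-1}\rd_p)^2\rho.
\]
The middle expression is a rational function with no finite poles other than $q_1,\ldots,q_M$. The last expression is regular at these points and vanishes at $\infty$. So $\ddot\eta_n=0$, and $\rho=\alpha+\beta\lambda$ with constants $\alpha,\beta$. Finally $\eta_i=\rho(p_i)=\alpha+\beta u_i$, which means that $Y=\alpha e+\beta E$.
\end{proof}

\section{Completeness}

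Let $\frakH$ be the space of all graded local flows that commute with $\rd/\rd t_1$. It contains the extended hierarchy. By Proposition \ref{prop:rigid}(ii), every $X\in\frakH$ has a velocity $\xi\in\calT$.

\begin{prop}\label{prop:complete}
The velocity defines an isomorphism $\frakH\to\calT$, and any two elements of $\frakH$ commute. Moreover, the following hold for every $X\in\frakH$.
\begin{itemize}
\item[(i)] Given $o\in\calU$ and $m\ge1$, some finite linear combination of basic flows agrees with $X$ up to order $m$, both in $\hbar$ and in the Taylor expansion of the coefficients at $o$.
\item[(ii)] $X$ is itself a finite linear combination of basic flows if and only if $(\operatorname{ad}e)^mX_0=0$ for some $m$.
\end{itemize}
\end{prop}

\begin{proof}
We use two facts on linearly compact vector spaces \cite[Chapter II, \S6]{Lefschetz}, a class that contains the closed subspaces of products of copies of the discrete field $\CC$. A continuous linear map between such spaces has closed image. If it is bijective, its inverse is continuous.

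Let $\hat\frakH$ be the analogue of $\frakH$ with coefficients in $\hat\calO$. The Taylor coefficients identify the space of all graded flows over $\hat\calO$ with a product of copies of $\CC$. The commutator is continuous in this topology. Hence $\hat\frakH$ is closed and linearly compact, and so is $\hat\calT$.

The velocity map $\hat\frakH\to\hat\calT$ is continuous. It is also injective. Indeed, if $X\ne0$ and $X_0=0$, the first nonzero $X_m$ has degree at least two and commutes with the dispersionless $t_1$-flow, contrary to Proposition \ref{prop:rigid}(iii). The image is closed, and is dense by Proposition \ref{prop:dense}. The velocity map is therefore a homeomorphism.

Consequently the span of the basic flows is dense in $\hat\frakH$. This proves (i). By Proposition \ref{prop:flows} and continuity, it also proves commutativity. Assertion (ii) follows from injectivity and Proposition \ref{prop:dense}, because $[e,X_0]$ has velocity $e\xi$.

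It remains to show that a holomorphic velocity gives a flow with coefficients holomorphic on $\calU$. Fix a field, a power of $\hbar$ and a monomial in the derivatives. Let $\Phi(\xi)$ be the corresponding coefficient of the flow with velocity $\xi$. For $\xi\in\bigcup_m\calT_m$, this function is holomorphic on $\calU$. The isomorphisms $J_m$ depend holomorphically on the point $o$. So there are unique holomorphic row vectors $\Phi_0,\Phi_1,\ldots$ on $\calU$ such that
\beq
  \Phi(\xi)=\sum_{l\ge0}\Phi_l\,e^l\xi\qquad\text{for all }\xi\in\bigcup_m\calT_m.
  \label{Doperator}
\eeq
By continuity at $o$, the value $\Phi(\xi)(o)$ vanishes whenever $J_m\xi=0$, provided that $m$ is large. Hence $\Phi_l(o)=0$ for all large $l$. Since $o$ is arbitrary, the closed sets $\{\Phi_l=0\text{ for all }l\ge m\}$ cover $\calU$. By Baire's theorem one of them has an interior point, and it is then all of $\calU$. Thus the sum in (\ref{Doperator}) is finite. By continuity the formula holds on $\hat\calT$, and it shows that $\Phi(\xi)$ is holomorphic on $\calU$ for $\xi\in\calT$.
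\end{proof}

We now drop the grading and allow any nontrivial flow in place of $\rd/\rd t_1$. Regard $e$ and $E$ as local flows independent of $\hbar$:
\[
  e(P)=Q,\quad e(Q)=0,\qquad E(b_i)=\frac iNb_i,\quad E(c_i)=\frac iNc_i.
\]
They satisfy
\beq
  [e,\rd/\rd t_1]=0,\qquad [E,\rd/\rd t_1]=N^{-1}\rd/\rd t_1.
  \label{eE}
\eeq
For the first relation, note that the shift $P\to P+cQ$ adds $c$ to $\frakL$ and $\tilde\frakL$. It fixes $B_1$ and $\tilde B_1$ if $N\ge2$, and adds $c$ to both if $N=1$. In either case (\ref{PQeq}) is preserved. The second relation expresses the homogeneity of (\ref{PQeq}) when $p$ has weight one and $b_i,c_i$ have weight $i$.

\begin{prop}\label{prop:centralizer}
Let $K\in\frakH$ be any flow that is not a constant multiple of $\rd_s$, and put $\mathfrak{a}_K=\{Y\in\CC e+\CC E\mid[Y,K]=0\}$. A local flow $X$ commutes with $K$ if and only if
\[
  X=\sum_{m=0}^\infty\hbar^m\bigl(H^{(m)}+Y^{(m)}\bigr),\qquad
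  H^{(m)}\in\frakH,\quad Y^{(m)}\in\mathfrak{a}_K.
\]
In particular, the graded local flows commuting with $K$ are exactly the elements of $\frakH$.
\end{prop}

\begin{proof}
Sufficiency follows from Proposition \ref{prop:complete}. Conversely, let $[X,K]=0$. The velocity of $K$ is nontrivial, and each homogeneous component of $X_0$ commutes with $K_0$. By Propositions \ref{prop:rigid} and \ref{prop:complete}, we have $X_0=H_0+Y$, where $H\in\frakH$, $Y\in\CC e+\CC E$ and $[Y,K_0]=0$.

By (\ref{eE}) and the Jacobi identity, $[Y,K]$ belongs to $\frakH$. Its velocity is zero, so $Y\in\mathfrak{a}_K$. Thus $(X-H-Y)/\hbar$ is again a local flow commuting with $K$, and we can repeat the argument. If $X$ is graded, comparison of degrees leaves only $H^{(0)}$.
\end{proof}

For the lattice GD hierarchy with polynomial coefficients, finite combinations suffice at each order in $\hbar$. We call a local flow \textit{polynomial} if the coefficients of every $X_m$ are polynomials in the fields.

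\begin{cor}\label{cor:GD}
Let $M=0$ and $N\ge2$, and write $x_k=x_{0,k}$. The polynomial local flows commuting with $\rd/\rd t_1$ are exactly the power series in $\hbar$ whose coefficients are finite linear combinations of
\[
  \frac{\rd}{\rd b_N},\qquad \rd_s,\qquad
  \frac{\rd}{\rd t_k}\quad(N\nmid k),\qquad \frac{\rd}{\rd x_k}\quad(k\ge1).
\]
The graded ones are the finite linear combinations of $\rd_s$ and the flows of the extended lattice GD hierarchy of \cite{Takasaki22}.
\end{cor}

\begin{proof}
Here $e=\rd/\rd b_N$, and $\mathfrak{a}_K=\CC e$ for $K=\rd/\rd t_1$ by (\ref{eE}). If $X$ is polynomial, a power of $\operatorname{ad}e$ kills $X_0$. The flow $H$ in the preceding proof is then a finite combination of basic flows by Proposition \ref{prop:complete}(ii). By Remark \ref{rem:M0}, $(X-H-Y)/\hbar$ is again polynomial, and the argument repeats.
\end{proof}

\begin{remark}
It was expected in \cite{Takasaki22} that the case $N=2$ is the hierarchy of Buryak and Rossi. Their additional flows \cite[Theorem 4.2]{BR} are graded polynomial flows that commute with the lattice KdV hierarchy. As observed in \cite[Section 3]{Takasaki22}, after rescaling they satisfy $X(b_2)=b_2^kb_2'$. By Corollary \ref{cor:GD} and (\ref{Hopf}), such a flow is $\rd/\rd x_k$ plus a linear combination of the $\rd/\rd t_j$. The two hierarchies thus have the same span.
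\end{remark}

\begin{remark}
The analogous statement for $N\ge3$ is false. In extended $N$-spin theory, the genus zero classes with output index less than $N$ vanish on the extra basis vector \cite[Section 3.3]{BR}. Hence $N-1$ of the fields satisfy a closed system under every dispersionless flow. Suppose that our dispersionless $t_1$-flow had such a subsystem. The common kernel of the differentials of these $N-1$ fields would be a characteristic direction $\rd_j$, and we would have $\rd_jp_i=0$ for all $i\ne j$. For $N\ge3$ this contradicts (\ref{Gamma}). So the two hierarchies are not related by a Miura transformation.
\end{remark}

\section{Conclusion}

The extended lattice GD hierarchy is the first member of a family of extended rational reductions of the lattice KP hierarchy. Each finite pole of the Lax symbol contributes one series of logarithmic flows, and the point $p=0$ contributes one more. The single formula (\ref{generator}) gives all generators.

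These extensions leave no room for further flows. Their closed span $\frakH$ contains exactly one dispersive deformation of each hydrodynamic symmetry, and it is the full graded centralizer of each of its nontrivial members. This holds although the systems have no Hamiltonian structure of hydrodynamic type.

Our results are formal in $\hbar$, and concern generic $P,Q$ and flows without explicit dependence on $s$ or the times. We have not derived Hirota equations or a factorization problem for $M\ge1$. The results of \cite{Takasaki22,CLS} suggest looking for them in the $(M+1)$-component KP hierarchy.

\end{document}
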